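# Naive and standard cohomology of Courant algebroids with singular anchor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the computation of standard cohomology from Courant algebroids with split base to Courant algebroids whose anchor degenerates logarithmically along a normal crossing divisor, with non-resonant residues. In particular, naive and standard cohomology agree for many Courant algebroids that are not transitive. For an arbitrary Courant algebroid, we then give a necessary and sufficient condition for the two cohomologies to agree at a point where the anchor has corank at most one. The condition involves only the isotropy Lie algebra and its normal representation. We show that no such criterion exists in corank two.

## 1 Introduction

Courant algebroids were defined by Liu, Weinstein and Xu [LWX] as doubles of Lie bialgebroids. Roytenberg [Ro] described them as graded symplectic manifolds with a cubic Hamiltonian, and so obtained the standard cohomology $H_{std}(E)$. Stiénon and Xu [SX] found a smaller complex of Chevalley–Eilenberg type, with a comparison map
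$$\phi\colon H_{naive}(E)\to H_{std}(E).$$
They conjectured that $\phi$ is an isomorphism for transitive $E$.

Ginot and Grützmann proved this conjecture ([GG], [Gr, Chapter 3]). More generally, they treated Courant algebroids with split base, where $M=L\times N$ and the anchor has image $TL\times N$. There the two cohomologies are related by a transgression $T_3\colon\mathfrak X(N)\to H^3_{naive}(E)$. Cai, Chen and Xiang [CCX] later constructed a minimal model for every regular Courant algebroid. All these computations require an anchor of constant rank.

Here we allow the rank to drop. We first replace $TL$ by a logarithmic tangent bundle. Each branch of the divisor then has a residue, which acts on the cohomology of a quadratic Lie algebra. If no residue has a non-zero integer eigenvalue, the standard cohomology is computed from the naive complex and the transgression, as it is for a split base (Theorem 3.6). When $N$ is a point, $\phi$ is an isomorphism. The closed formula of [GG, Gr] also extends, under a hypothesis that is already needed in the regular case (Corollary 3.8 and Remark 3.9).

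We then prove a converse. Let $E$ be any Courant algebroid and let $m$ be a point where the anchor has corank at most one. Write $\mathfrak d_m$ for the isotropy Lie algebra and $\nu_m$ for the normal space of the leaf. Theorem 4.5 states that
$$\phi\text{ is an isomorphism on germs at }m\iff H^\bullet(\mathfrak d_m;\nu_m^{\otimes a})=0\ \text{ for all }a\ge1 .$$
Nothing is assumed about the way the anchor degenerates. Theorem 4.3 is a global version along a compact hypersurface. The main point in both is that the contributions of different resonances can never all cancel.

Corank one is the limit for a criterion of this kind (Example 5.3). We do not obtain a classification in higher corank. In particular, we do not decide whether non-resonance is necessary at crossings or along complex branches.

The elimination of pairs of generators in Section 3 follows the Koszul argument of [GG]. The use of a residue that is both invertible and null-homotopic comes from the theory of logarithmic connections [De, EV].

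Section 2 fixes notation. Section 3 contains the computation for a logarithmically split base, Section 4 the converse, and Section 5 the examples.

## 2 Basic notions

### 2.1 Standard cohomology

Let $(E\to M,\langle.,.\rangle,\diamond,\rho)$ be a Courant algebroid and put $\mathcal D=\rho^*d$. We use the following facts from [Ro].

The functions on the minimal symplectic realization of $E[1]$ form a sheaf $\mathcal O$ of graded Poisson algebras, with bracket of degree $-2$. Given coordinates $x^i$ and a frame of $E$ with constant Gram matrix, one has $\mathcal O=\Gamma(\Lambda E)[p_i]$, where $p_i$ has degree 2. The bracket is determined by $\{p_i,.\}=\partial/\partial x^i$ and $\{e,e'\}=\langle e,e'\rangle$.

The Courant structure is encoded in a function
$$H=\sum_i(\mathcal Dx^i)\,p_i+C,\qquad C\in\Gamma(\Lambda^3E).$$
The operator $Q=\{H,.\}$ squares to zero and satisfies
$$Qf=\mathcal Df,\qquad \{Qe,f\}=\rho(e)f,\qquad \{Qe,e'\}=e\diamond e',\qquad Qp_i=-\partial H/\partial x^i .$$
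The standard cohomology $H_{std}(E)$ is the cohomology of $(\mathcal O(M),Q)$.

### 2.2 Naive cohomology

The naive complex $\mathcal N=\Gamma(\Lambda\ker\rho)$ consists of the sections of $\Lambda E$ annihilated by all contractions $\{\mathcal Df,.\}$. For $\alpha\in\Gamma(\Lambda E)$, the part of $Q\alpha$ involving the $p_i$ is $\sum p_i\{\mathcal Dx^i,\alpha\}$. Hence
$$\mathcal N=\{\alpha\in\mathcal O:\ \text{neither }\alpha\text{ nor }Q\alpha\text{ involves the }p_i\}.\tag{1}$$
Thus $\mathcal N$ is a subcomplex. Its global cohomology is $H_{naive}(E)$, and the inclusion induces $\phi$.

**Definition 2.1.** We call $E$ *naive at* $m\in M$ if the inclusion of stalks $\mathcal N_m\to\mathcal O_m$ is a quasi-isomorphism.

Both complexes consist of fine sheaves. So $E$ is naive at every point if and only if $\phi$ is an isomorphism for $E|_U$ for every open $U\subset M$.

## 3 Courant algebroids with logarithmically split base

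### 3.1 Definition and residues

A *logarithmic tangent bundle* $T_{\log}L$ is a Lie algebroid whose sections form a sheaf of vector fields on $L$ of the following local type. There are real coordinates $x_i,y_l$ and complex coordinates $w_j$, together forming a chart, in which the sheaf is freely generated by the $x_i\partial_{x_i}$, the real and imaginary parts of the $w_j\partial_{w_j}$, and the $\partial_{y_l}$.

This covers $TL$, the $b$-tangent bundle [Me], the elliptic tangent bundle [CG], and their normal crossing versions [CKW].

For local computations we complexify and list the coordinates $x,w,\bar w,y$ as $z_1,\dots,z_n$. The frame becomes $u_j\partial_j$, with $u_j=z_j$ for $j\le k$ and $u_j=1$ for $j>k$. We put $\epsilon_j=\partial_ju_j\in\{0,1\}$.

**Definition 3.1.** A Courant algebroid has *logarithmically split base* if $M=L\times N$ and the image of $\rho$ on sections is the sheaf of sections of $F=T_{\log}L\times N$. It is *log-transitive* if moreover $N$ is a point.

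In this situation the anchor factors through a surjective bundle map $E\to F$, whose transpose embeds $F^*$ in $E$.

**Lemma 3.2.** *The subbundle $F^*$ is isotropic, $A=E/F^*$ is a Lie algebroid, and $\mathcal N$ is its Chevalley–Eilenberg complex $\Gamma(\Lambda A^*)$. The kernel $\mathfrak g$ of $A\to F$ is a bundle of quadratic Lie algebras, not necessarily locally trivial.*

*Proof.* On the dense open set where $F\to TM$ is injective, $E$ is regular and $A$ is its ample Lie algebroid. There the assertions are known [CSX]. They extend to $M$ by continuity. The metric on $\mathfrak g=(F^*)^\perp/F^*$ is non-degenerate everywhere by linear algebra. ∎

Suppose that $j\le k$ and $z_j(m)=0$. Bracketing with a lift of $z_j\partial_j$ to $A\otimes\mathbb C$ gives a skew derivation of $\mathfrak g_m\otimes\mathbb C$. Another lift changes it by an inner derivation. It therefore induces a well-defined operator $D_j$ on $H^\bullet(\mathfrak g_m;\mathbb C)$.

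Up to order, these operators do not depend on the coordinates. Indeed, the $z_j\partial_j$ are the elements of the complexified isotropy of $F$ whose linearizations on the normal space are projections of rank one.

**Definition 3.3.** The $D_j$ are the *residues* of $E$ at $m$. We call $E$ *non-resonant at* $m$ if no residue has a non-zero integer eigenvalue, and *non-resonant* if this holds at every point.

A quadratic Lie algebra is unimodular and a skew derivation is traceless. By Poincaré duality, the spectrum of $D_j$ is therefore symmetric about $0$.

Non-resonance holds if $\mathfrak g_m$ is zero or semisimple, since then $D_j=0$. It also holds if all branches through $m$ are real and the metric of $\mathfrak g_m$ is definite, since then the eigenvalues are imaginary.

**Remark 3.4** (adapted coordinates). Choose a splitting $E=F\oplus\mathfrak g\oplus F^*$, with $F$ isotropic and $\mathfrak g$ orthogonal to $F\oplus F^*$. Let $\theta_j$ be the frame $u_j\partial_j$ of $F$ and $\xi^j$ the dual frame of $F^*$. Let $p_j$ be conjugate to $z_j$, and let $q_l$ be conjugate to coordinates $t_l$ on $N$. Then
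$$\mathcal N=\Gamma\Lambda(\mathfrak g\oplus F^*),\qquad \mathcal O=\mathcal N[\theta_j,p_j,q_l].$$

Applying $Q$ to $Qz_j=u_j\xi^j$ gives $Q\xi^j=0$. This says that $H$ does not involve $\theta_j$. Hence $H=\sum\xi^ju_jp_j+C$ with $C\in\mathcal N^3$, and
$$Q\theta_j=u_jp_j+\omega_j,\qquad Qp_j=-\epsilon_j\xi^jp_j-\partial_jC,\qquad Qq_l=-\partial_{t_l}C,\tag{2}$$
where $\omega_j\in\mathcal N^2$.

### 3.2 Computation of the cohomology

**Lemma 3.5.** *Let $j\le k$ and $z_j(m)=0$. Let $b_1,\dots,b_k$ be integers such that $b_j$ is not an eigenvalue of $D_j$. Then the complex*
$$\Big(\mathcal N_m/z_j\mathcal N_m,\ Q-\sum_i b_i\xi^i\Big)$$
*is acyclic.*

*Proof.* The graded commutator of the differential with the contraction $\{\theta_j,.\}$ is $\mathcal L-b_j$, where
$$\mathcal L=\{Q\theta_j,.\}=z_j\partial_j+\{\omega_j,.\}.$$
So $\mathcal L-b_j$ is null-homotopic. It suffices to show that it is also a quasi-isomorphism.

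The term $z_j\partial_j$ acts as zero on the quotient. Thus $\mathcal L$ is linear over the local ring $R=(C^\infty_m\otimes\mathbb C)/(z_j)$, and it annihilates the $\xi^i$.

Filter by the powers of the ideal generated by the $\xi^i$. The associated graded complex is a bounded complex of finite free $R$-modules, whose differential is the fibrewise Chevalley–Eilenberg differential of $\mathfrak g$. Modulo the maximal ideal, its cohomology is $\Lambda(\xi^1,\dots,\xi^n)\otimes H(\mathfrak g_m;\mathbb C)$. On this space $\mathcal L-b_j$ acts as the invertible operator $D_j-b_j$.

The mapping cone of $\mathcal L-b_j$ on the associated graded complex is therefore acyclic modulo the maximal ideal. By Nakayama's lemma it is acyclic. Since the filtration is finite, the lemma follows. ∎

Fix a metric connection on $\mathfrak g$. The bundles $F$ and $F^*$ are pulled back from $L$, so they have trivial connections along $N$. For $X\in\mathfrak X(N)$, let $\hat X\in\mathcal O^2(M)$ be the function for which $\{\hat X,.\}$ is the resulting covariant derivative on $E$.

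Locally, $\hat X$ is $\sum X^lq_l$ plus a section of $\Lambda^2\mathfrak g$. By (2),
$$\tau(X)=Q\hat X$$
is a cocycle in $\mathcal N^3(M)$. It depends $C^\infty(N)$-linearly on $X$. The *transgression* is $T_3(X)=[\tau(X)]\in H^3_{naive}(E)$. By (1), different choices change $\hat X$ by an element of $\mathcal N^2(M)$, so $T_3$ is canonical.

For the rest of this section, tensor products and symmetric and exterior powers are taken over $C^\infty(N)$.

**Theorem 3.6.** *Let $E$ be a non-resonant Courant algebroid with logarithmically split base. Then $X\mapsto\hat X$ induces an isomorphism of graded algebras*
$$H\big(\mathcal N(M)\otimes S(\mathfrak X(N)),\ d\big)\cong H_{std}(E),$$
*where $\mathfrak X(N)$ has degree 2, $d=Q$ on $\mathcal N(M)$, and $dX=\tau(X)$. The corresponding statement for stalks at $m$ requires non-resonance only at $m$.*

*Proof.* The complex on the left consists of the global sections of a subcomplex of $\mathcal O$ that is locally $\mathcal N[q_l]$. All sheaves involved are fine. It is therefore enough to prove that $\mathcal O_m/\mathcal N_m[q_l]$ is acyclic.

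Filter by the polynomial degree in the variables $\theta_j,p_j,q_l$. This filtration is finite in each total degree. By (2), the associated graded differential is $Q$ on $\mathcal N_m$, together with
$$\theta_j\mapsto u_jp_j,\qquad p_j\mapsto-\epsilon_j\xi^jp_j,\qquad q_l\mapsto0 .$$
It preserves the degree $a_j$ in each pair $(\theta_j,p_j)$. The associated graded complex of the quotient is thus a direct sum of shifted copies of complexes $K_a$, indexed by the multidegrees $a\neq0$.

Choose $j$ with $a_j\ge1$. Then $K_a$ is the cone of multiplication by $u_j$, from the terms containing $\theta_jp_j^{a_j-1}$ to the terms containing $p_j^{a_j}$. If $u_j(m)\ne0$, this cone is acyclic.

Otherwise $u_j=z_j$ vanishes at $m$. As $z_j$ is not a zero divisor, $K_a$ is quasi-isomorphic to the cokernel of this multiplication. Filter the cokernel by the number of remaining variables $\theta_i$. The successive quotients are sums of the complexes of Lemma 3.5, with $b_j=a_j$. They are acyclic by non-resonance. ∎

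**Corollary 3.7.** *For every non-resonant log-transitive Courant algebroid, $\phi\colon H_{naive}(E)\to H_{std}(E)$ is an isomorphism.*

For $T_{\log}L=TL$ there are no residues, and this is the transitive case proved in [GG].

**Corollary 3.8.** *In the situation of Theorem 3.6 there is a spectral sequence*
$$E_2^{i,2j}=H^i_{naive}(E)\otimes S^j(\mathfrak X(N))\ \Longrightarrow\ H^{i+2j}_{std}(E),$$
*with vanishing odd rows, in which $d_3$ is the derivation extending $T_3$.*

*Suppose in addition that $\mathfrak X(N)=\ker T_3\oplus P$. Let $\Lambda P$ act on $H_{naive}(E)$ through $T_3$, and suppose that $H_{naive}(E)\cong\Lambda P\otimes V$ as a graded $\Lambda P$-module, for some graded $C^\infty(N)$-module $V$. Then, as algebras,*
$$H_{std}(E)\cong H_{naive}(E)/(\operatorname{im}T_3)\otimes S(\ker T_3).\tag{3}$$

*Proof.* Filter the complex of Theorem 3.6 by the degree in $\mathcal N$. Since $\mathfrak X(N)$ is projective, this gives the first assertion.

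Under the additional hypothesis, $\ker T_3$ is projective. So $\tau|_{\ker T_3}=Q\circ\beta$ for a linear map $\beta\colon\ker T_3\to\mathcal N^2(M)$. Replacing $X$ by $X-\beta(X)$ splits off a tensor factor $S(\ker T_3)$ with zero differential.

The other factor is $\mathcal N(M)\otimes S(P)$. Its sheet $E_3$ is $V$ tensored with the Koszul complex $\Lambda P\otimes S(P)$, which is homotopy equivalent to $C^\infty(N)$. Hence $E_4$ is concentrated in the bottom row, where it equals $H_{naive}(E)/(\operatorname{im}T_3)$. ∎

**Remark 3.9.** In [GG, Gr], formula (3) is stated additively for every split base. It does not hold in that generality.

Take $L=S^3$, $N=\mathbb R$ and $E=F\oplus F^*$, where $F=TS^3\times\mathbb R$ and the bracket is twisted by $t^2\,\mathrm{vol}$. Then $T_3(\partial_t)=\pm2t\,[\mathrm{vol}]$, so $\ker T_3=0$ and the right side of (3) vanishes above degree 3. The spectral sequence gives instead $H^5_{std}(E)=C^\infty(\mathbb R)/(t)=\mathbb R$.

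## 4 The comparison map in corank one

### 4.1 A spectral sequence along a hypersurface

In this subsection, the image of $\rho$ on sections is the sheaf of vector fields tangent to a compact hypersurface $Z\subset M$. The residues are arbitrary. The restriction $A_Z=A|_Z$ is a transitive Lie algebroid, and it acts on the normal bundle $\nu$ of $Z$. We assume that the vector bundles $\nu$ and $A_Z$ are orientable.

The complex of sheaves $\mathcal O/\mathcal N$ is exact away from $Z$, by Theorem 3.6. Its global cohomology can therefore be computed with germs along $Z$, and we use such germs from now on.

Identify a neighbourhood of $Z$ with $Z\times\mathbb R$, with normal coordinate $x$. Identify $\mathfrak g$ isometrically with the pullback of $\mathfrak g|_Z$. The variables $\theta,\xi,p$ that Remark 3.4 attaches to $x$ are then globally defined, and
$$Qx=x\xi,\qquad Q\xi=0,\qquad Qp\in-\xi p+\mathcal N,\qquad \mu:=Q\theta=xp+\omega .$$
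The remaining pairs $(\theta_j,p_j)$ have $u_j=1$. Filtering by the degree in these pairs, as in the proof of Theorem 3.6, shows that $\mathcal N[\theta,p]\subset\mathcal O$ is a quasi-isomorphism.

We now invert $p$ and put
$$B=\mathcal N[\theta,p,p^{-1}].$$
This is a differential graded Poisson algebra. Its bracket is the sum of three parts, coming from the pair $(p,x)$, the pair $(\theta,\xi)$ and the metric of $\mathfrak g$. We write $\{.,.\}_{\mathfrak g}$ for the last part.

Give $\theta$ and $p$ weight 1, and give $\mathcal N$ weight 0. For $a\in\mathbb Z$, let $B_a$ be the subcomplex of elements of weight at most $a$. This filtration is multiplicative and finite in each degree. Finally, put
$$G_a=\big(\Gamma(\Lambda A_Z^*),\ d_{A_Z}-a\xi\big).$$
This is the Chevalley–Eilenberg complex of $A_Z$ with coefficients in $\nu^{\otimes a}$, written in the frame $\partial_x^{\otimes a}$.

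**Lemma 4.1.** *The complex $B/B_0$ computes the cohomology of $\mathcal O(M)/\mathcal N(M)$. For every $a\in\mathbb Z$, setting $x=\theta=0$ and taking the coefficient of $p^a$ gives a surjective quasi-isomorphism*
$$\pi_a\colon B_a/B_{a-1}\to G_a[-2a].$$

*Proof.* The first assertion follows from $B/B_0=\mathcal N[\theta,p]/\mathcal N$. For the second, $B_a/B_{a-1}$ is the cone of multiplication by $x$ from $\mathcal N\theta p^{a-1}$ to $\mathcal Np^a$. This map is injective, with cokernel $G_a[-2a]$. ∎

We obtain a spectral sequence
$$E_1=\bigoplus_{a\ge1}H^{\bullet-2a}(A_Z;\nu^{\otimes a})\ \Longrightarrow\ H^\bullet\big(\mathcal O(M)/\mathcal N(M)\big).\tag{4}$$
Its limit vanishes exactly when $\phi$ is an isomorphism. To show that $E_1$ must then vanish too, we use a duality between positive and negative weights.

**Lemma 4.2.** *With $r=\operatorname{rk}A$, one has $H^i(B/B_0)\cong H^{r-i}(B_{-1})^*$ for all $i$.*

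*Proof.* **Step 1: a residue.** The orientations and the metric of $\mathfrak g$ identify $\Lambda^rA_Z^*$ with the density bundle of $Z$. This gives an integral $\int\colon\Gamma(\Lambda A_Z^*)\to\mathbb R$, which is zero below the top degree.

Taylor expansion in $x$ maps the subcomplex $\mathcal N[p^{\pm1}]$ to the algebra $\Gamma(\Lambda A_Z^*)((x))[p^{\pm1}]$, and $Q$ extends to this algebra. For an element $f$ of it, let $\operatorname{Res}f$ be the integral of the coefficient of $x^{-1}p^{-1}$.

We claim that $\operatorname{Res}Qf=0$. By a partition of unity, we may assume that $f$ is supported in a chart of $Z$. There
$$Qf=\sum_j\xi^j\partial_jf+\big(\partial_pH\,\partial_xf-\partial_xH\,\partial_pf\big)+\{H,f\}_{\mathfrak g},$$
where $j$ runs over the coordinates of $Z$.

The first term is a sum of derivatives along $Z$. The second is $\partial_x(\partial_pH\,f)-\partial_p(\partial_xH\,f)$. In an orthonormal frame $\eta^c$ of $\mathfrak g$, the third is a sum of terms $\pm\partial_{\eta^c}(\partial_{\eta^c}H\,f)$, because $\partial_{\eta^c}^2=0$. All these derivatives have zero residue, which proves the claim.

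**Step 2: a trace on $B$.** Since $\omega$ is nilpotent, $\mu$ has the inverse
$$\mu^{-1}=\sum_{i\ge0}(-\omega)^i(xp)^{-i-1}$$
in the Laurent series algebra. It is closed because $\mu$ is. For $f,f_1\in\mathcal N[p^{\pm1}]$, define
$$\operatorname{Tr}(f+\theta f_1)=\operatorname{Res}(f\mu^{-1}).$$
This functional is non-zero only in degree $r$. By Step 1, and because $f_1$ has no pole in $x$,
$$\operatorname{Tr}Q(f+\theta f_1)=\operatorname{Res}Q(f\mu^{-1})+\operatorname{Res}f_1=0 .$$
Counting powers of $p$ shows that $\operatorname{Tr}$ vanishes on $B_{-1}$ and equals $\int\circ\,\pi_0$ on $B_0$.

**Step 3: the pairing.** The pairing $(f,g)\mapsto\operatorname{Tr}(fg)$ defines a chain map $B/B_0\to(B_{-1})^*[-r]$. It sends $B_a/B_0$ into the annihilator of $B_{-a-1}$. On the graded pieces, it is given through $\pi_a$ and $\pi_{-a}$ by
$$G_a\otimes G_{-a}\to\mathbb R,\qquad \alpha\otimes\beta\mapsto\int\alpha\wedge\beta .$$

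Since $A_Z$ is transitive, $G_a$ is an elliptic complex. Step 2 shows that $\int$ vanishes on coboundaries of $G_0$, so $G_{-a}$ is the transposed complex. As $Z$ is compact, the pairing is perfect on cohomology.

The chain map is therefore a quasi-isomorphism on each graded piece. The filtrations are finite in each degree, so it is a quasi-isomorphism. ∎

**Theorem 4.3.** *Under the assumptions of this subsection, $\phi\colon H_{naive}(E)\to H_{std}(E)$ is an isomorphism if and only if $H^\bullet(A_Z;\nu^{\otimes a})=0$ for all $a\ge1$.*

*Proof.* Sufficiency follows from (4).

Conversely, suppose that $B/B_0$ is acyclic. By Lemma 4.2, so is $B_{-1}$. Hence $B_0\to G_0$ is a surjective quasi-isomorphism, and every cocycle of $G_0$ lifts to a cocycle of $B_0$.

Reducing $Q\mu=0$ modulo $x$ shows that $\omega_Z=\omega|_Z$ is a cocycle of $G_0$. Lift it to a cocycle $\Omega\in B_0$ of degree 2. Then
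$$\Delta=\{\Omega,.\}$$
is an endomorphism of the complex $B$.

The $(p,x)$ and $(\theta,\xi)$ parts of the bracket lower the weight by one. The part $\{.,.\}_{\mathfrak g}$ preserves the weight and commutes with setting $x=\theta=0$. Therefore $\Delta$ preserves each $B_a$, and $\pi_a$ intertwines $\Delta$ with $\{\omega_Z,.\}_{\mathfrak g}$.

As in Lemma 3.5, contraction with $\theta$ is a null-homotopy of $\{\omega_Z,.\}_{\mathfrak g}-a$ on $G_a$. So $\Delta$ acts on the $a$-th column of (4) as the scalar $a$.

All differentials of (4) commute with $\Delta$ and connect different columns. They must therefore vanish, and $E_1=E_\infty=0$. ∎

### 4.2 Arbitrary anchors

We now make no assumption on the image of the anchor. First let $E$ be a Courant algebroid over an interval containing $0$. Trivialize it isometrically and put $v=\mathcal Dx$. Then $\rho(e)=\langle v,e\rangle\partial_x$. Since $\rho\rho^*=0$, we have $\langle v,v\rangle=0$, and hence $\langle v,v'\rangle=0$.

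**Lemma 4.4.** *If $v(0)=v'(0)=0$, then $E$ is not naive at $0$.*

*Proof.* Let $I$ be the ideal of germs generated by the components of $v$. For $h=gp+\beta$, with $g$ a function and $\beta\in\Gamma(\Lambda^2E)$, we have
$$\{Qh,x\}=Qg-\{h,v\}=g'v-gv'-\{\beta,v\}.$$
By (1), $Qh$ lies in $\mathcal N$ as soon as
$$\{\beta,v\}=g'v-gv'.\tag{5}$$
The coefficient of $p$ in any element of $Q\mathcal O^1+\mathcal N^2$ lies in $I$. A solution of (5) with $g\notin I$ therefore gives a non-zero class in $H^2(\mathcal O_0/\mathcal N_0)$. We construct one.

Choose a Euclidean norm on the fibre. For $u\ne0$, let $u^\dagger$ be the vector for which $\langle u^\dagger,.\rangle$ is the Euclidean product with $u/|u|^2$. Wherever $v\neq0$, equation (5) is solved by
$$\beta_g=(g'v-gv')\wedge v^\dagger .$$

If $v$ vanishes near $0$, take $g=1$ and $\beta=0$.

If $v=x^ku$ with $k\ge2$ and $u(0)\ne0$, take $g=x$. Then $\beta_g=((1-k)u-xu')\wedge u^\dagger$ is smooth, and $g\notin I=(x^k)$.

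There remains the case where $v$ is flat at $0$ but its germ is non-zero. Fix $n\ge1$. For small $t>0$, put
$$\sigma=\max_{[-t,t]}|v|>0,\qquad \ell=\sigma^{1/(n+2)}.$$
Flatness gives $\ell\le t$. Choose an interval $[x_0,x_0+\ell]\subset[-t,t]$ on which $|v|$ attains $\sigma$, and set $V(y)=v(x_0+\ell y)/\sigma$ for $y\in[0,1]$.

Then $\max|V|=1$, and $V^{(n+2)}$ is bounded independently of $t$. By interpolation, $V$ is bounded in $C^{n+2}[0,1]$ independently of $t$. In particular $|V|\ge1/2$ on a subinterval whose length does not depend on $t$.

Let $\chi\ge0$ be a translate of a fixed bump function, supported in that subinterval and with maximum 1. Put $g_n(x_0+\ell y)=n\sigma\chi(y)$, extended by zero. Then
$$\beta_{g_n}=n\sigma\ell^{-1}(\chi'V-\chi V')\wedge V^\dagger .$$
As $t\to0$, the $C^n$-norms of $g_n$ and $\beta_{g_n}$ in the variable $x$ are $O(\sigma\ell^{-n-1})=O(\ell)$. Choose $t<1/n$ so small that both norms are at most $2^{-n}$.

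The sums $g=\sum g_n$ and $\beta=\sum\beta_{g_n}$ are smooth and solve (5). For every $n$ there is a point of $[-1/n,1/n]$ at which $g\ge n|v|>0$. Hence $g\notin I$. ∎

For a Courant algebroid over any manifold, put
$$\mathfrak d_m=\ker\rho_m/(\ker\rho_m)^\perp,\qquad \nu_m=T_mM/\operatorname{im}\rho_m .$$
The quadratic Lie algebra $\mathfrak d_m$ acts on $\nu_m$ by linearizing the anchor.

We use the splitting theorem ([BBLM, Corollary 6.1]; see also [Li]). It says that near $m$, $E$ is isomorphic to the product of the standard Courant algebroid $T\mathbb R^s\oplus T^*\mathbb R^s$, where $s=\operatorname{rk}\rho_m$, with a Courant algebroid $E'$ whose anchor vanishes at the base point. The fibre of $E'$ at that point is $\mathfrak d_m$.

**Theorem 4.5.** *Let $E$ be any Courant algebroid, and suppose that $\dim\nu_m\le1$. The following are equivalent.*

1. *$E$ is naive at $m$.*
2. *$H^\bullet(\mathfrak d_m;\nu_m^{\otimes a})=0$ for all $a\ge1$.*
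3. *Either $\rho_m$ is surjective, or the image of $\rho$ near $m$ is the sheaf of vector fields tangent to a hypersurface through $m$ and $E$ is non-resonant at $m$.*

*Proof.* Theorem 3.6 gives (3)⇒(1). If $\nu_m=0$, all three statements hold. So assume that $\dim\nu_m=1$. The factor $E'$ then lives over an interval, and $v(0)=0$.

The standard complex of $E'$ is a retract of that of $E$. One map is the pullback, and the other sets all coordinates belonging to $T\mathbb R^s\oplus T^*\mathbb R^s$ to zero. Both preserve the naive subcomplexes, by their description in Section 2.2. Thus, if $E$ is naive at $m$, then $E'$ is naive at $0$.

Suppose that $v'(0)=0$. Then statement 1 fails by Lemma 4.4. Statement 2 fails in degree 0, because $\mathfrak d_m$ acts trivially on $\nu_m$. Statement 3 fails because $x\partial_x$ is not in the image of the anchor.

Suppose now that $v'(0)\ne0$. After shrinking the interval, $E'$ satisfies the assumptions of Section 4.1 with $Z=\{0\}$. Here $A_Z=\mathfrak g_m\rtimes\mathbb R\theta$, and $G_a$ is, up to a shift, the cone of $\{\omega_Z,.\}_{\mathfrak g}-a$ on $\Lambda\mathfrak g_m^*$. The spectrum of the residue is symmetric, so statement 3 is equivalent to
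$$H^\bullet(A_Z;\nu_m^{\otimes a})=0\quad\text{for all }a\ge1.\tag{6}$$

If statement 1 holds, then $E'$ is naive at $0$ and transitive elsewhere. Its comparison map is then an isomorphism, and Theorem 4.3 gives (6).

Finally, $\mathfrak d_m$ is a central extension of $A_Z$ by $\mathbb R\xi$. By the Gysin sequence, $H(\mathfrak d_m;\nu_m^{\otimes a})$ vanishes if and only if multiplication by the extension class is bijective on $H(A_Z;\nu_m^{\otimes a})$. This multiplication has degree 2 and is therefore nilpotent. So statement 2 is also equivalent to (6). ∎

If the anchor has corank at most one everywhere, Theorem 4.5 thus determines exactly when $\phi$ is an isomorphism over every open subset.

## 5 Generalized exact Courant algebroids and other examples

Call a Courant algebroid with logarithmically split base *generalized exact* if $\mathfrak g=0$. It is then non-resonant, and $A=F$. In the log-transitive case, Corollary 3.7 gives
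$$H_{std}(E)\cong H(T_{\log}L).$$
Suppose that $L$ is compact and the divisor is a smooth cooriented real hypersurface $Z$. The Mazzeo–Melrose theorem [Me] then identifies the right side with $H^\bullet(L)\oplus H^{\bullet-1}(Z)$.

**Example 5.1.** View $S^3$ as the set of non-zero real $2\times2$ matrices modulo positive scalars. Let $\mathfrak d=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with the difference of the two trace forms as metric, act by left and right multiplication.

The stabilizers of invertible matrices are Lagrangian, so by continuity all stabilizers are coisotropic. Hence $E=\mathfrak d\times S^3$ is a Courant algebroid [LM].

The action is transitive on the torus $Z=\{\det=0\}$ and on each component of its complement. The stabilizer of a point of $Z$ acts non-trivially on the normal line. Thus $E$ is log-transitive, and it is generalized exact because it has rank 6. Its standard cohomology has dimensions $1,1,2,2$ in degrees $0,1,2,3$ and vanishes above degree 3.

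**Example 5.2.** Resonance can first appear in an arbitrarily high degree. Let $M=\mathbb R$, and let $\mathfrak g=W\oplus W^*$ be abelian, where $W$ has a basis $\eta_1,\dots,\eta_n$. Put $H=\xi(xp+\omega)$, where $\{\omega,.\}$ is $1/n$ on $W$ and $-1/n$ on $W^*$.

The only positive integer eigenvalue of the residue is 1, with eigenvector $\eta_1\cdots\eta_n$. By (4), $\phi$ is bijective in all degrees up to $n+1$. The cocycle $\eta_1\cdots\eta_n\,p$ represents a class of degree $n+2$ that is not in the image of $\phi$.

**Example 5.3.** We show that in corank two the pair $(\mathfrak d_m,\nu_m)$ does not determine whether $E$ is naive at $m$.

Let $\mathfrak a$ be the Lie algebra with basis $e_0,e_1$ and $[e_0,e_1]=e_1$. For $c\in\{0,1\}$, let it act on $\mathbb R^2$ by
$$X_0=x\partial_x+y\partial_y,\qquad X_1=c\,(x^2\partial_x+y^2\partial_y).$$
Let $E_c$ be the double of the action Lie algebroid. At the origin, $E_0$ and $E_1$ have the same isotropy Lie algebra and the same normal representation.

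The standard complex is $\Lambda\mathfrak a^*\otimes C^\infty[p,q]\otimes\Lambda\mathfrak a$. Its differential is the sum of the Chevalley–Eilenberg differential of $\mathfrak a$ and the Koszul differential of $xp+yq$ and $c(x^2p+y^2q)$.

For $c=0$, the function $xq$ is a cocycle. The corresponding vector field $x\partial_y$ is not a multiple of $X_0$. So $xq$ is not cohomologous to a naive cochain, and $E_0$ is not naive at the origin.

For $c=1$, we have $\mathcal N=\Lambda\mathfrak a^*\otimes C^\infty$. The null-homotopic operator $\{Qe_0,.\}$ assigns weight $1$ to $x,y,e_1$ and weight $-1$ to $p,q,e_1^*$. It is invertible on the germs whose Taylor series has no component of weight zero. Indeed, on functions vanishing to sufficiently high order, $X_0+\lambda$ has the inverse
$$f\mapsto\int_0^1t^{\lambda-1}f(tx,ty)\,dt .$$
We may therefore restrict to polynomials of weight zero.

The Koszul complex resolves
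$$S=\mathbb R[x,y,p,q]/(xp+yq,\ x^2p+y^2q).$$
Let $S_{j,a}$ be the part of degree $j$ in $(x,y)$ and degree $a$ in $(p,q)$. The stalk of $\mathcal O/\mathcal N$ at the origin is then quasi-isomorphic to the sum, over $a\ge1$, of two shifted copies of the complex
$$S_{a,a}\longrightarrow S_{a+1,a}.\tag{7}$$
Its differential is the cotangent lift $x^2\partial_x+y^2\partial_y-2xp\,\partial_p-2yq\,\partial_q$ of $X_1$.

The two equations cut out three reduced points of $\mathbb P^1\times\mathbb P^1$. They correspond to the conormal bundles of the lines $x=0$, $y=0$ and $x=y$. For $j\ge a\ge1$, the line bundles of bidegrees
$$(j,a),\quad (j-1,a-1),\quad (j-2,a-1),\quad (j-3,a-2)$$
have no higher cohomology. By the Koszul resolution, restriction to the three conormal bundles identifies $S_{j,a}$ with $\mathbb R^3$.

On each line, use the non-zero one of $x,y$ as a coordinate $t$, and let $s$ be a conormal coordinate. The map (7) sends $t^as^a$ to $a\,t^{a+1}s^a$ on the two axes, and to $-a\,t^{a+1}s^a$ on the diagonal. It is therefore bijective, and $E_1$ is naive at the origin.
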